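\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Cat}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ch}{\mathfrak{X}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title{Pure partition functions of multiple SLEs for all $\kappa$}
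\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local multiple $\SLE_\kappa$ processes are encoded by positive M\"obius covariant solutions of a system of second order partial differential equations. A distinguished basis of solutions, the pure partition functions, is known for $\kappa\le 8$. We construct these functions for all $\kappa>0$. We prove that they are positive, that they are holomorphic in the half-plane $\re\kappa>0$, and that for $N$ curves they form a basis of the space of all solutions exactly when $\kappa\notin\{12,16,\ldots,4N+4\}$. We also determine all pairs $(\kappa,N)$ for which the convex set of local multiple SLEs is a simplex.
\end{abstract}

\maketitle

\section{Introduction}

Schramm--Loewner evolutions were introduced in \cite{Sch} to describe scaling limits of interfaces in critical planar models. For one curve, conformal invariance and the domain Markov property leave a single free parameter $\kappa>0$. For $N$ curves started from $2N$ boundary points they leave, for each $\kappa$, a convex set of processes \cite{BBK,Dub07}. Bauer, Bernard and Kyt\"ol\"a \cite{BBK} proposed that its extremal points correspond to the planar pairings of the marked points. Kyt\"ol\"a and Peltola \cite{KP} constructed the associated pure partition functions for irrational $\kappa\in(0,8)$, and later work has completed the theory for $\kappa\le8$.

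This article removes the restriction on $\kappa$. The pure partition functions turn out to exist and to be positive throughout the space-filling range $\kappa>8$, but there they no longer generate all multiple SLEs.

\subsection*{Multiple SLE partition functions}

Let $\ch_{2N}=\{x\in\bR^{2N}: x_1<\cdots<x_{2N}\}$ and $h=\frac{6-\kappa}{2\kappa}$. For $\kappa\in\bC\setminus\{0\}$, let $\sS_N$ be the space of smooth functions $\sZ\colon\ch_{2N}\to\bC$ such that
\begin{gather}
\Big[\frac\kappa2\partial_i^2+\sum_{k\ne i}\Big(\frac{2}{x_k-x_i}\partial_k-\frac{2h}{(x_k-x_i)^2}\Big)\Big]\sZ=0\qquad(1\le i\le 2N),\label{PDE}\\
\sZ(x_1,\ldots,x_{2N})=\prod_i\mu'(x_i)^h\;\sZ(\mu(x_1),\ldots,\mu(x_{2N}))\label{COV}
\end{gather}
for all M\"obius maps $\mu$ of the upper half-plane that preserve the order of the points. We impose no growth condition, and we set $\sS_0=\bC$. For $\kappa>0$, local $N$-$\SLE_\kappa$ processes correspond bijectively to the positive elements of $\sS_N$ modulo constant factors, compatibly with convex combinations \cite[Theorem~A.4]{KP}. We fix $x^0\in\ch_{2N}$ and identify the set of these processes with
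\[
\sK_N=\{\sZ\in\sS_N:\ \sZ>0,\ \sZ(x^0)=1\}.
\]

Let $\LP_N$ be the set of link patterns, that is, non-crossing pairings of $\{1,\ldots,2N\}$. Its cardinality is $\Cat_N=\frac1{N+1}\binom{2N}{N}$. If $\{j,j+1\}\in\alpha$, we write $\alpha/j\in\LP_{N-1}$ for the pattern obtained by deleting this link and relabeling. The main theorem of \cite{KP}, Theorem~4.1 there, gives for $\kappa\in(0,8)\setminus\mathbb Q$ linearly independent functions $\sZ_\alpha\in\sS_N$, $\alpha\in\LP_N$, with $\sZ_\emptyset=1$ and
\begin{equation}\label{ASY}
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\sZ_\alpha=
\begin{cases}\sZ_{\alpha/j}&\text{if }\{j,j+1\}\in\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection*{Pure partition functions for all $\kappa$}

When two neighboring points collide, a solution has the two possible exponents $1-6/\kappa$ and $2/\kappa$. Condition \eqref{ASY} prescribes the coefficient of the first. For $\kappa\ge8$ that exponent is no longer dominant, so the condition has to be reformulated. Write $x_j=\xi-\delta/2$ and $x_{j+1}=\xi+\delta/2$, and define the \emph{flux} of $\sZ$ through the wall $\delta=0$ by
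\begin{equation}\label{flux}
\J_j\sZ=-\lim_{\delta\downarrow0}\ \delta^{8/\kappa}\,\partial_\delta\big(\delta^{-2/\kappa}\sZ\big).
\end{equation}
We show that this limit exists and lies in $\sS_{N-1}$ whenever $\re\kappa>0$. For $\kappa\in(0,8)$ it is $\frac{8-\kappa}{\kappa}$ times the limit in \eqref{ASY}. We look for $\sP_\alpha\in\sS_N$, $\alpha\in\LP_N$, with
\begin{equation}\label{BC}
\sP_\emptyset=1,\qquad
\J_j\sP_\alpha=\begin{cases}\theta_N\,\sP_{\alpha/j}&\text{if }\{j,j+1\}\in\alpha,\\0&\text{otherwise,}\end{cases}
\qquad\text{where }\ \theta_N=\frac{4N+4-\kappa}{\kappa}.
\end{equation}
Put $\sE_N=\{4k+4:2\le k\le N\}=\{12,16,\ldots,4N+4\}$.

\begin{thm*}[Theorems~\ref{thm:dim} and~\ref{thm:main}]
For every $\kappa\in\bC\setminus\{0\}$ we have $\dim\sS_N=\Cat_N$. There is a unique collection $(\sP_\alpha)$ of solutions of \eqref{PDE}, \eqref{COV} and \eqref{BC} that is holomorphic in $\kappa$ on the half-plane $\re\kappa>0$. It has the following properties.
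\begin{itemize}
\item For every real $\kappa>0$, every $\sP_\alpha$ is strictly positive.
\item The functions $\sP_\alpha$, $\alpha\in\LP_N$, form a basis of $\sS_N$ if and only if $\kappa\notin\sE_N$.
\item For $\kappa\in(0,8)$, the solutions of \eqref{ASY} are $\sZ_\alpha=\prod_{k=1}^N\frac{8-\kappa}{4k+4-\kappa}\;\sP_\alpha$.
\end{itemize}
\end{thm*}

In particular, for each $x$ the function $\kappa\mapsto\sZ_\alpha(x)$ continues meromorphically to $\re\kappa>0$. Its poles are simple and are exactly the points of $\sE_N$, and it vanishes to order exactly $N-1$ at $\kappa=8$.

\subsection*{Extremal multiple SLEs}

The second result gives the exact range of validity of the picture proposed in \cite{BBK}.

\begin{thm*}[Theorem~\ref{thm:convex}]
For all $\kappa>0$ and $N\ge2$, the set $\sK_N$ is compact and convex, of dimension $\Cat_N-1$. It is the convex hull of the normalized pure partition functions if and only if $\kappa\le8$. It is a simplex if and only if
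\[
\kappa\le8,\qquad\text{or}\qquad N=2,\qquad\text{or}\qquad N=3\text{ and }\kappa\ge12 .
\]
For $N=3$ and $8<\kappa<12$ it has exactly eight extremal points. For $N\ge4$ and $\kappa\ge16$ it has infinitely many.
\end{thm*}

We do not decide whether the number of extremal points is finite when $N\ge4$ and $8<\kappa<16$. All statements concern local multiple SLEs, and we do not construct global curves.

\subsection*{Relation to other work}

For $\kappa\in(0,8)$, Flores and Kleban \cite{FK} proved that the solutions obeying a power law bound form a space of dimension $\Cat_N$, and they treated rational $\kappa$. Positivity of $\sZ_\alpha$ was proved by probabilistic methods for $\kappa\le4$ in \cite{PW}, for $\kappa\le6$ in \cite{Wu}, and for $\kappa<8$ in \cite{AHSY,FLPW}. Positive solutions at $\kappa=8$ were obtained from uniform spanning trees in \cite{LPW}. Feng, Liu, Peltola and Wu \cite{FLPW} proved real analyticity in $\kappa\in(0,8)$ and raised the question of complex analyticity.

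Recently Chen, Huang and Wu \cite{CHW}, building on \cite{HW}, proved that $\dim\sS_N=\Cat_N$ for $\kappa\in(0,8]$ with no growth assumption. Their count of translation invariant homogeneous solutions also applies to all other real $\kappa\neq0$ outside a finite set, which contains $\sE_N$. For $\kappa<8$, the description of $\sK_N$ as a simplex follows quickly from these works, and we include it for completeness. What is new here is the construction and positivity for $\kappa>8$, the holomorphic dependence on $\kappa$, the dimension formula with no exceptional values, and the results on $\sK_N$ for $\kappa>8$. Our proof of positivity is analytic, and it does not use the known cases.

We rely on three earlier results: the theorem of \cite{KP} quoted above, a theorem of Castravet and Tevelev \cite{CT}, and the asymptotics of Coulomb gas integrals in \cite{FPW}, which go back to \cite{Dub06,FK}. The last two are stated where they are used. Several ideas are also borrowed. The first order system of Section~\ref{sec:KZ} is an instance of the Matsuo--Cherednik correspondence \cite{Mat}, and such a system was applied to \eqref{PDE} in \cite{CHW}. The filtration in Lemma~\ref{lem:K} is the filtration by conformal blocks of \cite{FSV}. The spherical operator of Section~\ref{sec:max} is Dunkl's \cite{Dun}. The functionals $\sL_\alpha$ adapt the iterated limits of \cite{FK}. Proposition~\ref{prop:small} is related to the sign pattern of dual Temperley--Lieb bases found in \cite{BC}.

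\subsection*{Organization of the article}

Section~\ref{sec:space} determines the dimension of $\sS_N$. Section~\ref{sec:flux} studies fluxes and proves a maximum principle for them. Section~\ref{sec:pure} constructs the pure partition functions and proves their positivity. Section~\ref{sec:convex} treats the convex set $\sK_N$.

\section{The solution space}\label{sec:space}

In this section we show that the spaces $\sS_N$ form a holomorphic vector bundle of rank $\Cat_N$. Throughout the article,
\[
t=4/\kappa,\qquad n=2N,\qquad \Delta=\prod_{i<k}(x_k-x_i),\qquad \sZ=\Delta^{t/2}f .
\]
Thus $2h=\frac32t-1$ and $\theta_N=(N+1)t-1$. The function $\Delta^{t/2}$ solves \eqref{PDE}, and in terms of $f$ the conditions \eqref{PDE} and \eqref{COV} read
\begin{equation}\label{fPDE}
\partial_i^2f+t\sum_{k\ne i}\frac{\partial_if-\partial_kf}{x_i-x_k}=0,
\qquad\qquad
f(x)=\prod_i\mu'(x_i)^{\theta_N/2}\,f(\mu(x)).
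\end{equation}
In particular, $f$ is homogeneous of degree $-N\theta_N$.

\subsection{A first order system}\label{sec:KZ}

The sum of the equations \eqref{PDE} is elliptic with analytic coefficients, so all solutions are real analytic. For a non-zero solution, let $p(z)$ be the lowest non-zero homogeneous term of the Taylor series of $\sZ(x^0+z)$. Then \eqref{PDE} gives $\partial_i^2p=0$ for all $i$, that is, $p$ is multi-affine. Filtering by the order of vanishing at $x^0$, we see that \eqref{PDE} has at most $2^n$ independent solutions.

Consider vectors $\psi=(\psi_S)_{S\subset\{1,\ldots,n\}}\in(\bC^2)^{\otimes n}$. Let $P_{ik}$ act by transposing $i$ and $k$ in the index $S$. Let $(e_i\psi)_S$ be $\psi_{S\cup\{i\}}$ if $i\notin S$, and $0$ otherwise. The system
\begin{equation}\label{KZ}
\partial_i\psi=e_i\psi-t\sum_{k\ne i}\frac{1-P_{ik}}{x_i-x_k}\,\psi\qquad(1\le i\le n)
\end{equation}
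is equivariant under permutations. It is also flat: the Knizhnik--Zamolodchikov connection is flat, the $e_i$ commute, and $P_{ik}$ commutes with $e_i+e_k$ and with the other $e_l$.

If $\psi$ solves \eqref{KZ}, then $f=\psi_\emptyset$ satisfies $\partial_if=\psi_{\{i\}}$ and the differential equations in \eqref{fPDE}. Moreover, \eqref{KZ} expresses $\psi_{S\cup\{i\}}$ through components indexed by sets of size $|S|$, so $f$ determines $\psi$. By counting dimensions, $\psi\mapsto\Delta^{t/2}\psi_\emptyset$ is a bijection onto the solutions of \eqref{PDE}. Hence every solution continues analytically along all paths of distinct complex points. For a fixed initial value $\psi(x^0)$, it is entire in $t$.

\subsection{The dimension}

\begin{lem}\label{lem:K}
Let $x_1,\ldots,x_n$ be distinct, and put $V_a=\sum_ix_i^a\,\partial/\partial z_i$. The space $K$ of multi-affine polynomials in $z_1,\ldots,z_n$ annihilated by $V_0,V_1,V_2$ has dimension at most $\Cat_N$.
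\end{lem}

\begin{proof}
The polynomials annihilated by $V_0,V_1,V_2$ are the polynomials on the quotient of $\bC^n$ by the vectors $(x_i^a)_i$, $a=0,1,2$. For $N=1$ they are constants. For $N=2$ they are polynomials in one linear form, and only those of degree at most one are multi-affine.

Let $N\ge3$. The linear forms on the quotient are $\sum_iz_i\,g(x_i)/\prod_{k\ne i}(x_i-x_k)$ with $\deg g\le n-4$. So the coordinate vectors define $n$ distinct points on a rational normal curve in $\bP^{n-4}$. A form of degree $d$ has degree at most $d-m$ in $z_i$ if and only if it has multiplicity at least $m$ at the $i$th point. Blow up the $n$ points, and let $E_i$ be the exceptional divisors and $H$ the hyperplane class. The degree $d$ part $K^d$ of $K$ is then the space of sections of $dH-(d-1)\sum_iE_i$.

By \cite[Theorem~1.2]{CT}, the Cox ring of the blow-up of $\bP^m$ in at least $m+3$ distinct points of a rational normal curve is generated by the sections, each unique up to a scalar, of the $E_i$ and of the divisors
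\[
kH-k\sum_{i\notin A}E_i-(k-1)\sum_{i\in A}E_i,\qquad k\ge1,\quad|A^c|=m+2-2k .
\]
In our case $m=n-4$, so $|A|=2k+2$.

For any set $A$ of size $2k+2$, $k\ge0$, let $Q_A$ be the determinant with rows
\[
(1,x_i,\ldots,x_i^k,\ z_i,x_iz_i,\ldots,x_i^kz_i),\qquad i\in A .
\]
Then $V_0Q_A=0$, and $V_1Q_A$ is the same determinant with the last column replaced by $(x_i^{k+1})_i$. This is an element of $K^k$ that depends only on $(z_i)_{i\in A}$. It is non-zero, since its coefficients are, up to sign, products of two Vandermonde determinants. For $k\ge1$ it is therefore the generator attached to $A$.

For a class $dH-\sum m_iE_i$, the numbers $d-m_i$ are additive, and they are $0$ or $1$ on each generator. So a monomial in the generators can lie in $K^d$ only if its sets $A$ are disjoint. We group the unused indices in pairs, for which $V_1Q_A$ is a non-zero constant. Thus $K^{N-\ell}$ is spanned by the products $\prod_{A\in\pi}V_1Q_A$, where $\pi$ runs over the partitions of $\{1,\ldots,n\}$ into $\ell$ blocks of even size.

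Let $U$ be the space of multi-affine forms of degree $N$ annihilated by $V_0$. This is the space of $\mathfrak{sl}_2$-invariants in $(\bC^2)^{\otimes n}$, so $\dim U=\Cat_N$. Put $U_\ell=U\cap\ker V_1^{\ell+1}$. Since $V_1^2Q_A=0$, the product $\prod_{A\in\pi}Q_A$ lies in $U_\ell$, and $V_1^\ell$ maps it to $\ell!\prod_{A\in\pi}V_1Q_A$. Hence $\dim K^{N-\ell}\le\dim U_\ell-\dim U_{\ell-1}$. Summing over $\ell$ gives the claim.
\end{proof}

\begin{thm}\label{thm:dim}
For all $\kappa\in\bC\setminus\{0\}$ we have $\dim\sS_N=\Cat_N$. Through the map $\sZ\mapsto\psi(x^0)$, the spaces $\sS_N$ form a holomorphic vector bundle over $\bC\setminus\{0\}$.
\end{thm}

\begin{proof}
The infinitesimal form of \eqref{COV} is $\sum_i(x_i^a\partial_i+ahx_i^{a-1})\sZ=0$ for $a=0,1,2$. So the lowest Taylor term at $x^0$ of any non-zero $\sZ\in\sS_N$ lies in $K$, and $\dim\sS_N\le\Cat_N$.

On the other hand, \eqref{COV} is a family of linear conditions on $\psi(x^0)$ with coefficients entire in $t$. By the theorem of \cite{KP}, all minors of size $2^n-\Cat_N+1$ of this family vanish for irrational $t>1/2$. They therefore vanish for all $t$. The family thus has constant rank $2^n-\Cat_N$, which proves both claims.
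\end{proof}

It follows that a linear identity on $\sS_N$ which depends holomorphically on $t$ in $\re t>0$, and holds for irrational $t>1/2$, holds in the whole half-plane. We refer to this as \emph{continuation in $t$}.

\section{Fluxes through the walls}\label{sec:flux}

In this section $\re t>0$. We show that the fluxes determine a solution unless $\theta_N=0$, and that they control its sign when $\theta_N>0$.

The $j$th \emph{wall} is the part of $\partial\ch_n$ where $x_j=x_{j+1}$ and no other points coincide. Near it we use the coordinates $\delta$ and $y=(\xi,(x_i)_{i\ne j,j+1})$. The function $G_j=(\Delta/\delta)^{t/2}$ is holomorphic and non-zero across the wall. With $\Pi=\frac12(1-P_{j,j+1})$, the system \eqref{KZ} gives
\begin{equation}\label{ODE}
\partial_\delta\psi=\Big(-\frac{2t}{\delta}\,\Pi+M\Big)\psi,
\end{equation}
where the matrix $M$ is holomorphic in $(t,\delta,y)$ across $\delta=0$.

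\subsection{Existence of the flux}

\begin{lem}\label{lem:flux}
For $\sZ\in\sS_N$, the limit $w=\lim_{\delta\downarrow0}\delta^{2t}\psi$ exists locally uniformly in $y$, and $\Pi w=w$. In particular $\delta^{2t}f\to0$. The flux \eqref{flux} equals $G_jw_{\{j\}}$, does not depend on $\xi$, and defines a holomorphic bundle map $\J_j\colon\sS_N\to\sS_{N-1}$. For real $t>1/2$,
\begin{equation}\label{fluxlim}
\J_j\sZ=\theta_1\lim_{\delta\downarrow0}\delta^{2h}\sZ .
\end{equation}
\end{lem}

\begin{proof}
The vector $W=\delta^{2t}\psi$ satisfies $\partial_\delta W=\frac{2t}\delta(1-\Pi)W+MW$. Since $\re t>0$, we have $\partial_\delta|W|^2\ge-C|W|^2$, so $W$ stays bounded as $\delta\downarrow0$. Then $\Pi W$ has a bounded derivative and converges. Also $\partial_\delta(1-\Pi)\psi=O(\delta^{-2\re t})$, which gives $(1-\Pi)W\to0$. Along a holomorphic section of the bundle, these estimates are locally uniform in complex $(t,y)$. So $w$ is holomorphic in $(t,y)$.

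From $\Pi w=w$ we get $w_\emptyset=0$ and $w_{\{j+1\}}=-w_{\{j\}}$. Since $\delta^{-t/2}\sZ=G_jf$ and $\partial_\delta f=\frac12(\psi_{\{j+1\}}-\psi_{\{j\}})$, the flux is $G_jw_{\{j\}}$. For $t>1/2$, integrating \eqref{flux} in $\delta$ gives \eqref{fluxlim}.

For irrational $t>1/2$, the $\sZ_\alpha$ span $\sS_N$ by Theorem~\ref{thm:dim}. Then \eqref{ASY} shows that $\J_j\sZ$ is independent of $\xi$ and lies in $\sS_{N-1}$. Both properties extend by continuation in $t$.
\end{proof}

\subsection{Solutions without flux}

\begin{lem}\label{lem:noflux}
If $\J_j\sZ=0$, then $\psi$ extends holomorphically across the $j$th wall, and exchanging $x_j$ and $x_{j+1}$ transforms $\psi$ into $P_{j,j+1}\psi$.
\end{lem}

\begin{proof}
Let $i\ne j,j+1$. Since $\Pi w=w$ and $\bigwedge^3\bC^2=0$, we have $(P_{ij}+P_{i,j+1})w=w$. Passing to the limit in \eqref{KZ} therefore gives
\[
\partial_iw=e_iw-t\sum_{k\ne i,j,j+1}\frac{1-P_{ik}}{x_i-x_k}\,w-\frac{t}{x_i-\xi}\,w .
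\]
Starting from $w_{\{j\}}=0$, induction on $|S|$ shows that $w_{S\cup\{j\}}=0$ whenever $j,j+1\notin S$. Together with $\Pi w=w$, this gives $w=0$.

For fixed $y$, the Frobenius--Levelt normal form of \eqref{ODE} at its regular singular point is
\[
\psi=\Psi(\delta)\big(\delta^{-2t}\,\Pi c+(1-\Pi)c+\log\delta\;A\,\Pi c\big).
\]
Here $\Psi$ is a holomorphic matrix with $\Psi(0)=1$, the matrix $A$ is constant, and the constant vector $c$ parametrizes the solutions. We have $\Pi c=w=0$, so $\psi=\Psi(\delta)c$ is holomorphic in $\delta$. By Cauchy's formula it is holomorphic in $(\delta,y)$. Finally, $P_{j,j+1}\psi(-\delta,y)$ is a holomorphic solution of \eqref{ODE} with the same value $c$ at $\delta=0$, so it equals $\psi$.
\end{proof}

\begin{prop}\label{prop:inj}
If $\theta_N\ne0$ and $\sZ\in\sS_N$ satisfies $\J_j\sZ=0$ for all $1\le j<n$, then $\sZ=0$.
\end{prop}

\begin{proof}
The half-turns around the $n-1$ walls generate the braid group. By Lemma~\ref{lem:noflux}, $\psi$ therefore continues to a single-valued, permutation equivariant function on the complement of the hyperplanes $x_i=x_k$ in $\bC^n$.

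Consider one of these hyperplanes, with its intersections with the others removed. This set is connected. The negative Laurent coefficients of $\psi$ in the normal direction vanish on an open part of it, by Lemma~\ref{lem:noflux} and equivariance, so they vanish identically. Thus $\psi$ is holomorphic outside a set of codimension two, and hence entire.

Being entire and homogeneous, $f$ is a polynomial. Suppose that $f\ne0$, and let $d$ be its degree in $x_1$. The covariance in \eqref{fPDE} gives $\sum_i(x_i^2\partial_i+\theta_Nx_i)f=0$. The coefficient of $x_1^{d+1}$ shows that $d=-\theta_N=1-(N+1)t$. Since $\re t>0$, this forces $d=0$ and $\theta_N=0$.
\end{proof}

The assumption is needed: if $\theta_N=0$, then $f=1$ solves \eqref{fPDE} and has no flux.

\subsection{A maximum principle}\label{sec:max}

Now let $t>0$ be real. Put $\rho=\Delta^{2t}$ and
\[
\D=\rho^{-1}\nabla\cdot\rho\nabla=\sum_i\partial_i^2+2t\sum_{i<k}\frac{\partial_i-\partial_k}{x_i-x_k}.
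\]
Summing the equations \eqref{fPDE} gives $\D f=0$. By the strong maximum principle, a non-negative solution is either zero or strictly positive. The following bound controls all multiple collisions at once.

\begin{lem}\label{lem:bound}
Let $\mathbf d=(1,2,\ldots,n)$. There is a constant $C$, depending only on $n$, such that $|\rho\psi|(x)\le C\,|\rho\psi|(x+\mathbf d)$ for all $x\in\ch_n$. In particular, $\rho f$ and $\rho\nabla f$ are bounded on bounded subsets of $\ch_n$, locally uniformly in $t$ and $\psi(x^0)$.
\end{lem}

\begin{proof}
Along the segment $x+s\mathbf d$, $0\le s\le1$, the system \eqref{KZ} gives
\[
\frac{\ud}{\ud s}(\rho\psi)=\Big(\sum_ii\,e_i+t\sum_{i<k}\frac{k-i}{x_k-x_i+s(k-i)}\,(1+P_{ik})\Big)\rho\psi .
\]
The matrices $1+P_{ik}$ are positive semidefinite. Hence $\frac{\ud}{\ud s}|\rho\psi|^2\ge-C'|\rho\psi|^2$, which proves the inequality. For bounded $x$, the point $x+\mathbf d$ stays in a compact subset of $\ch_n$.
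\end{proof}

For a symmetric polynomial $\varphi$, put $\tilde\varphi(x)=\varphi(x/|x|)$, and let $\D_S\varphi$ be the restriction of $\D\tilde\varphi$ to the unit sphere. With $D=n+tn(n-1)$, we have for every real $a$
\begin{equation}\label{polar}
\D\big(|x|^a\tilde\varphi\big)=|x|^{a-2}\,\big(a(a+D-2)\varphi+\D_S\varphi\big)(x/|x|).
\end{equation}
Set
\[
\sigma=D-2-N\theta_N=3N-2+3tN(N-1)>0,\qquad\lambda=N\sigma\theta_N .
\]
Let $\Omega=\{x\in\ch_n:1<|x|<2\}$, and let $\Gamma_j$ be the part of the $j$th wall where $1<|x|<2$, equipped with surface measure.

\begin{lem}\label{lem:green}
For every $\sZ\in\sS_N$ and every symmetric polynomial $\varphi$,
\begin{equation}\label{green}
\int_\Omega\rho f\,|x|^{-\sigma-2}\,(\lambda\varphi-\D_S\varphi)(x/|x|)\,\ud x
=\sqrt2\,\sum_{j=1}^{n-1}\int_{\Gamma_j}|x|^{-\sigma}\,\tilde\varphi\;G_j^3\;\J_j\sZ .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=|x|^{-\sigma}\tilde\varphi$ and $X=\rho(\phi\nabla f-f\nabla\phi)$. By \eqref{polar}, the divergence $-\rho f\,\D\phi$ of $X$ is the integrand on the left. Apply the divergence theorem on $\Omega+\varepsilon\mathbf d$, whose closure lies in $\ch_n$, and let $\varepsilon\downarrow0$. By Lemma~\ref{lem:bound}, all integrands are uniformly bounded, so we may pass to their almost everywhere limits.

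The field $X$ is homogeneous of degree $1-n$, so the contributions of the two spheres cancel. On $\Gamma_j$, the outward normal derivative is $-\sqrt2\,\partial_\delta$, and $\rho=\delta^{2t}G_j^4$. Lemma~\ref{lem:flux} gives $\rho f\to0$ and $-\rho\,\partial_\delta f\to G_j^3\,\J_j\sZ$ there.
\end{proof}

We record the case $\varphi=1$. With $\mathsf m(\sZ)=\int_\Omega\rho f\,|x|^{-\sigma-2}\,\ud x$, it reads
\begin{equation}\label{mean}
\theta_N\,\mathsf m(\sZ)=\frac{\sqrt2}{N\sigma}\sum_{j=1}^{n-1}\int_{\Gamma_j}|x|^{-\sigma}\,G_j^3\;\J_j\sZ .
\end{equation}

\begin{prop}\label{prop:max}
Suppose that $\theta_N>0$. If $\sZ\in\sS_N$ is real and $\J_j\sZ\ge0$ for all $j$, then $\sZ\ge0$.
\end{prop}

\begin{proof}
Let $\mathcal R_d$ be the finite-dimensional space of restrictions to the sphere of real symmetric polynomials of degree at most $d$. The operator $\D$ maps symmetric polynomials to symmetric polynomials and lowers the degree. So \eqref{polar}, applied to homogeneous polynomials, shows that $\D_S$ preserves $\mathcal R_d$.

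At a point where $\varphi\in\mathcal R_d$ attains its minimum on the sphere, $\tilde\varphi$ has zero gradient and a positive semidefinite Hessian. At that point, $(\partial_i-\partial_k)\tilde\varphi/(x_i-x_k)$ equals $0$ if $x_i\ne x_k$, and $\frac12(\partial_i-\partial_k)^2\tilde\varphi\ge0$ if $x_i=x_k$. Thus $\D_S\varphi\ge0$ there. Since $\lambda>0$, the inequality $(\lambda-\D_S)\varphi\ge0$ implies $\varphi\ge0$. Hence $\lambda-\D_S$ is injective on $\mathcal R_d$, so it is bijective, and its inverse preserves non-negativity.

By \eqref{green}, we get $\int_\Omega\rho f\,|x|^{-\sigma-2}\,\eta(x/|x|)\,\ud x\ge0$ for every symmetric polynomial $\eta$ that is non-negative on the sphere. Symmetric polynomials separate the points of $\overline{\ch_n}$. By the Stone--Weierstrass theorem, the inequality holds for every continuous $\eta\ge0$ on the intersection of $\overline{\ch_n}$ with the sphere. Since $f$ is homogeneous, $f\ge0$.
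\end{proof}

\subsection{Coulomb gas integrals}

When $\theta_N<0$ we will use explicit solutions. For $0<\re t<1$ and $\beta=\{\{a_r,b_r\}\}_{r=1}^N\in\LP_N$ with $a_r<b_r$, let
\[
F_\beta(x)=\Delta^{t/2}\int_{x_{a_1}}^{x_{b_1}}\!\!\cdots\int_{x_{a_N}}^{x_{b_N}}\prod_{r<s}(u_s-u_r)^{2t}\prod_{r,i}(u_r-x_i)^{-t}\,\ud u_1\cdots\ud u_N .
\]
The contours are disjoint arcs in the upper half-plane. The branch is the one that is positive when each $u_r$ lies in $(x_{a_r},x_{a_r+1})$. Put
\[
[k]=\frac{\sin k\pi t}{\sin\pi t},\qquad\nu=-2\cos\pi t,\qquad B=\frac{\Gamma(1-t)^2}{\Gamma(2-2t)},\qquad\tau=\frac{\theta_1B}{\nu}.
\]
The function $\tau$ is holomorphic in the strip $0<\re t<1$, and positive on $(0,1)$.

Let $\wp_j\beta=\beta$ if $\{j,j+1\}\in\beta$. Otherwise, let $\wp_j\beta$ be obtained by linking $j$ to $j+1$ and linking their two former partners to each other. By \cite[Theorem~1.9]{FPW}, for $\kappa\in(4,6)$ the functions $\mathcal G_\beta=(\nu/B)^NF_\beta$ lie in $\sS_N$. Moreover, the limit of $\delta^{2h}\mathcal G_\beta$ at the $j$th wall is $\nu\,\mathcal G_{\beta/j}$ if $\{j,j+1\}\in\beta$, and $\mathcal G_{(\wp_j\beta)/j}$ otherwise. The integral is jointly holomorphic in $t$ and $x$. So by \eqref{fluxlim} and the identity theorem, in the whole strip we have $F_\beta\in\sS_N$ and
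\begin{equation}\label{Fflux}
\J_jF_\beta=\begin{cases}\tau\nu\,F_{\beta/j}&\text{if }\{j,j+1\}\in\beta,\\ \tau\,F_{(\wp_j\beta)/j}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:real}
Let $0<t<1$. For real $u_r\in(x_{a_r},x_{b_r})$, let $A_s$ consist of the link $s$ and of those links $r$ enclosing $s$ for which $u_r\in(x_{a_s},x_{b_s})$. Put $n_s=|A_s|$. Then
\begin{equation}\label{real}
\Delta^{-t/2}F_\beta=\int_{\prod_r(x_{a_r},x_{b_r})}\ \prod_s\frac{[n_s]}{n_s}\ \prod_{r<s}|u_s-u_r|^{2t}\prod_{r,i}|u_r-x_i|^{-t}\,\ud u .
\end{equation}
In particular, $F_\beta>0$ for all $\beta\in\LP_N$ if $t<1/N$.
\end{lem}

\begin{proof}
Flatten the contours onto the real line, where all singularities are integrable. Let $q=e^{\mathrm i\pi t}$. A variable whose link encloses $s$ acquires the phases $q$, $q^{-2}$ and $q$ as it passes over $x_{a_s}$, $u_s$ and $x_{b_s}$. So the phase of the integrand is $\prod_sq^{2k_s-n_s-1}$, where $k_s$ is the rank of $u_s$ among $(u_r)_{r\in A_s}$.

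Treat the links one at a time, from the outermost inwards. Permuting the values $(u_r)_{r\in A_s}$ preserves the domain, the modulus of the integrand and all the numbers $n_{s'}$. It also preserves $k_{s'}$ unless $s'$ equals or encloses $s$, and the links enclosing $s$ have already been treated. Averaging over these permutations replaces the phase factor of $s$ by $\frac1{n_s}\sum_{k=1}^{n_s}q^{2k-n_s-1}=[n_s]/n_s$.
\end{proof}

\section{Pure partition functions}\label{sec:pure}

In this section we prove the main result.

\begin{thm}\label{thm:main}
There is a unique collection of solutions $\sP_\alpha\in\sS_N$, for $\alpha\in\LP_N$ and $N\ge0$, that is holomorphic in $\re\kappa>0$ and satisfies \eqref{BC}. Moreover:
\begin{description}
\item[(a)] $\sP_\alpha>0$ for every real $\kappa>0$.
\item[(b)] $(\sP_\alpha)_{\alpha\in\LP_N}$ is a basis of $\sS_N$ if and only if $\kappa\notin\sE_N$.
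\item[(c)] For $\kappa\in(0,8)$, the unique solution of \eqref{PDE}--\eqref{ASY} with $\sZ_\emptyset=1$ is $\sZ_\alpha=\prod_{k=1}^N(\theta_1/\theta_k)\,\sP_\alpha$.
\end{description}
\end{thm}

We first construct $\sP_\alpha$ as a meromorphic function of $\kappa$. Positivity at nearby values of $\kappa$ will then rule out poles.

\subsection{Construction of the solutions}\label{sec:constr}

The space $\sS_1$ is spanned by $(x_2-x_1)^{-2h}$, whose flux is $\theta_1$. For $\alpha\in\LP_1$, let $\sL_\alpha\colon\sS_1\to\bC$ be the coefficient of this function. For $\alpha\in\LP_N$ with $N\ge2$, set
\begin{equation}\label{L}
\sL_\alpha=\sL_{\alpha/j}\circ\J_j\qquad\text{for any $j$ with }\{j,j+1\}\in\alpha .
\end{equation}
For irrational $t>1/2$, every choice of $j$ gives $\sL_\alpha\sZ_\beta=\theta_1^{N-1}\delta_{\alpha\beta}$, by \eqref{ASY} and \eqref{fluxlim}. By continuation in $t$, the definition is always independent of $j$.

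Let $\kappa\notin\sE_N$, so that $\theta_2\cdots\theta_N\ne0$. We claim that the $\sL_\alpha$, $\alpha\in\LP_N$, have no common kernel. For each $j$, the map $\alpha\mapsto\alpha/j$ is a bijection from the patterns containing $\{j,j+1\}$ onto $\LP_{N-1}$. So by \eqref{L} and induction on $N$, an element of the common kernel has no flux, and it vanishes by Proposition~\ref{prop:inj}.

Since $\dim\sS_N=\Cat_N$, the $\sL_\alpha$ form a basis of $\sS_N^*$. We define a basis $(\sP_\alpha)$ of $\sS_N$ by
\begin{equation}\label{dual}
\sL_\beta\sP_\alpha=\theta_2\cdots\theta_N\,\delta_{\alpha\beta}.
\end{equation}
Applying the functionals of level $N-1$ to both sides of \eqref{BC} and using \eqref{L}, we see that \eqref{BC} holds. The $\sP_\alpha$ are real for real $\kappa$. By Cramer's rule they are meromorphic sections of the bundle over $\re\kappa>0$, with poles at most in $\sE_N$.

\subsection{Positivity for large $\kappa$}

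For $c\in\bR^{\LP_N}$, write $F_c=\sum_\beta c_\beta F_\beta$. Then \eqref{Fflux} says that $\J_jF_c=\tau F_{T_jc}$, where
\begin{equation}\label{T}
(T_jc)_{\beta/j}=\nu\,c_\beta+\sum_{\beta'\ne\beta,\ \wp_j\beta'=\beta}c_{\beta'}\qquad\text{for }\{j,j+1\}\in\beta .
\end{equation}
Inequalities between vectors are understood entrywise.

\begin{prop}\label{prop:small}
Let $0<t<\frac1{N+1}$. Then $(F_\beta)_{\beta\in\LP_N}$ is a basis of $\sS_N$, and each $\sP_\alpha$ equals $F_c$ for some $c\ge0$.
\end{prop}

\begin{proof}
Note that $\theta_N<0$, and that all $F_\beta$ with at most $N$ links are positive. We first show that
\begin{equation}\label{sign}
T_jc\ge0\ \text{ for all }j\qquad\Longrightarrow\qquad c\le0 .
\end{equation}
Let $c^+$ be the positive part of $c$. If $c_\beta\le0$, then $(T_jc^+)_{\beta/j}$ is a sum of non-negative terms. If $c_\beta>0$, it is at least $(T_jc)_{\beta/j}$. So $T_jc^+\ge0$, and all fluxes of $F_{c^+}$ are non-negative. Since $\theta_N<0$, identity \eqref{mean} gives $\mathsf m(F_{c^+})\le0$. As all $F_\beta$ are positive, $c^+=0$.

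We now use induction on $N$, the case $N=1$ being clear. If $F_c=0$, then $T_jc=0$ for all $j$ by the induction hypothesis, and \eqref{sign} applied to $\pm c$ gives $c=0$. So the real functions $F_\beta$ form a basis, and $\sP_\alpha=F_c$ for a real vector $c$. By \eqref{BC}, the induction hypothesis and $\theta_N<0$, we have $T_jc\le0$ for all $j$. Hence $c\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For irrational $\kappa>0$, Proposition~\ref{prop:inj} and induction on $N$ show that \eqref{BC} has at most one solution. This gives uniqueness of the holomorphic collection.

We prove holomorphy and (a) together, by induction on $N$. The case $N=1$ is explicit. Let $N\ge2$, and first take a real $\kappa>0$ outside $\sE_N$. If $\theta_N>0$, the fluxes of $\sP_\alpha$ are non-negative by the induction hypothesis, and Proposition~\ref{prop:max} gives $\sP_\alpha\ge0$. If $\theta_N<0$, the same follows from Proposition~\ref{prop:small}. Since $\sP_\alpha\ne0$, it is strictly positive. For these $\kappa$, identities \eqref{mean} and \eqref{BC} give
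\begin{equation}\label{meanP}
\mathsf m(\sP_\alpha)=\frac{\sqrt2}{N\sigma}\sum_{j:\,\{j,j+1\}\in\alpha}\ \int_{\Gamma_j}|x|^{-\sigma}\,G_j^3\;\sP_{\alpha/j}.
\end{equation}
On the wall we have $G_j^3\,\sP_{\alpha/j}=\hat\rho\hat f\prod_{i\ne j,j+1}|x_i-\xi|^{3t}$, where $\hat\rho$ and $\hat f$ are the functions $\rho$ and $f$ associated with $\sP_{\alpha/j}$. By Lemma~\ref{lem:bound} and the induction hypothesis, the right side of \eqref{meanP} is a continuous and strictly positive function of $\kappa\in(0,\infty)$. Lemma~\ref{lem:bound} also shows that $\mathsf m$ is continuous along continuous sections of the bundle.

Suppose that $\sP_\alpha$ has a pole of order $k\ge1$ at $\kappa_0\in\sE_N$. As $\kappa\downarrow\kappa_0$, the section $(\kappa-\kappa_0)^k\sP_\alpha$ converges to a non-zero solution $\sZ\ge0$. By \eqref{meanP} we have $\mathsf m(\sZ)=0$, which is impossible. So $\sP_\alpha$ is holomorphic at $\kappa_0$. By continuity it is non-negative there and satisfies \eqref{BC} and \eqref{meanP}. By \eqref{meanP} it is non-zero, hence strictly positive. This completes the induction.

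For $\kappa\notin\sE_N$, part (b) was shown in Section~\ref{sec:constr}. For $\kappa\in\sE_N$, identity \eqref{dual} holds by continuity, so each $\sL_\beta$ annihilates all the $\sP_\alpha$. But $\sL_\beta F_\beta=(\tau\nu)^{N-1}B\ne0$ by \eqref{Fflux}, so the $\sP_\alpha$ do not span $\sS_N$. Part (c) follows from \eqref{fluxlim} and Proposition~\ref{prop:inj}. \qed

\begin{rem}
No change of normalization removes the exceptional values. Let $\kappa=4N+4$ with $N\ge2$. Suppose that \eqref{BC} could be solved up to level $N$ with non-zero constants in place of the $\theta_k$. Then the $\sL_\alpha$ would be linearly independent, and so would span $\sS_N^*$. But they all annihilate $\Delta^{t/2}\in\sS_N$.
\end{rem}

\section{Extremal multiple SLEs}\label{sec:convex}

In this section $\kappa>0$ is real, and $\sC_N$ is the closed cone of non-negative elements of $\sS_N$. Its non-zero elements are strictly positive. So $\sK_N$ is a compact base of $\sC_N$, and the extremal points of $\sK_N$ correspond to the extremal rays of $\sC_N$.

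\begin{thm}\label{thm:convex}
Let $N\ge2$. The set $\sK_N$ has dimension $\Cat_N-1$. The $\sP_\alpha$ generate $\sC_N$ if and only if $\kappa\le8$, and then $\sK_N$ is a simplex. For $\kappa>8$ the following hold.
\begin{description}
\item[(a)] If $N=2$, or if $N=3$ and $\kappa\ge12$, then $\sK_N$ is a simplex whose vertices are the normalized $F_\beta$.
\item[(b)] If $N=3$ and $\kappa<12$, then $\sK_N$ has exactly eight extremal points. They are given by the five $F_\beta$ and the three cyclic rotations of $\sP_{\{\{1,6\},\{2,5\},\{3,4\}\}}$.
\item[(c)] If $N\ge4$, then $\sK_N$ is not a simplex. If in addition $\kappa\ge16$, it has infinitely many extremal points.
\end{description}
\end{thm}

\subsection{The dimension and the role of the pure partition functions}

\begin{prop}\label{prop:interior}
Let $\sP^{(N)}=\sum_{\alpha\in\LP_N}\sP_\alpha$. Every real $\sZ\in\sS_N$ satisfies $|\sZ|\le C\,\sP^{(N)}$ for some constant $C$.
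\end{prop}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. If $\theta_N<0$, the $\sP_\alpha$ form a positive basis. If $\theta_N>0$, we use $\J_j\sP^{(N)}=\theta_N\sP^{(N-1)}$. By the induction hypothesis, $C\sP^{(N)}\pm\sZ$ has non-negative fluxes for large $C$, and Proposition~\ref{prop:max} applies.

Let $\theta_N=0$. Then $t<1/N$, so the $F_\beta$ with $N$ links are positive, and those with $N-1$ links are independent. Letting $t$ increase to $\frac1{N+1}$ in Proposition~\ref{prop:small}, we get $\sP^{(N)}=F_c$ for some $c\ge0$; the coefficients stay bounded, as one sees by evaluating at $x^0$. Since $\sP^{(N)}$ has no flux, $c$ lies in $\bigcap_j\ker T_j$.

By \eqref{T}, the support of a non-negative vector in $\bigcap_j\ker T_j$ is stable under all $\wp_j$. Any link pattern can be reached from any other by these operations, because every Temperley--Lieb diagram is a product of the standard generators. So such a vector is either zero or strictly positive. In particular $c>0$.

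If $F_{c'}=0$ for a real $c'\ne0$, then $c'\in\bigcap_j\ker T_j$. For a suitable real $s$, the vector $c-sc'$ is non-negative and has a zero entry. Then $c=sc'$ and $\sP^{(N)}=0$, which is false. So the $F_\beta$ form a positive basis, and $\sP^{(N)}$ dominates a positive multiple of each.
\end{proof}

\begin{prop}\label{prop:generate}
For $N\ge2$, the $\sP_\alpha$ generate $\sC_N$ if and only if $\kappa\le8$.
\end{prop}

\begin{proof}
Let $t\ge1/2$ and $\sZ\ge0$. The function $\delta^{-2t}$ is not integrable at $0$. So if $\J_j\sZ$ were negative at some point, \eqref{flux} would give $\delta^{-t/2}\sZ\to-\infty$ there. Thus the $\J_j$ preserve non-negativity, and $\sL_\alpha\sZ\ge0$ for all $\alpha$. By \eqref{dual}, $\sZ$ is a non-negative combination of the $\sP_\alpha$.

Let $t<1/2$ and $\beta=\{\{1,2\},\{3,4\},\ldots\}$. Then $F_\beta>0$ and $\nu<0$, so \eqref{Fflux} gives $\J_1F_\beta<0<\J_2F_\beta$. The fluxes of a non-negative combination of the $\sP_\alpha$ cannot take both signs.
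\end{proof}

\subsection{Coulomb gas integrals for $\kappa>8$}

From now on $0<t<1/2$. Define the cyclic rotation of $\sZ\in\sS_N$ by
\[
(\rot\sZ)(x)=\prod_i\mu'(x_i)^h\;\sZ(\mu(x_2),\ldots,\mu(x_n),\mu(x_1)),
\]
where $\mu$ is a M\"obius map of the upper half-plane with its pole in $(x_1,x_2)$. By \eqref{COV}, this function is independent of $\mu$ and is covariant. Continuing \eqref{COV} along a path of complex M\"obius maps shows that $\rot\sZ$ is locally a constant multiple of a branch of $\sZ(x_2,\ldots,x_n,x_1)$. So it solves \eqref{PDE}, and $\rot$ preserves $\sS_N$ and $\sC_N$. We write $\beta+k$ for the pattern $\beta$ with all indices shifted by $k$ modulo $n$.

\begin{lem}\label{lem:rigid}
If $\sZ\in\sS_N$ and $|\sZ|\le C|F_\beta|$, then $\sZ$ is a multiple of $F_\beta$. In particular, a positive $F_\beta$ spans an extremal ray of $\sC_N$. Moreover, $\rot F_\beta=F_{\beta+1}$.
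\end{lem}

\begin{proof}
Call $\sZ$ \emph{small at $j$} if $f\to0$ at every point of the $j$th wall. For such $\sZ$, integrating \eqref{flux} from $\delta=0$ gives \eqref{fluxlim}. Such a $\sZ$ is also determined by $\J_j\sZ$. Indeed, suppose that $\J_j\sZ=0$ and $\sZ\ne0$. By Lemma~\ref{lem:noflux}, $f$ is holomorphic across the wall, and it vanishes there to some finite order $k\ge1$. The leading term of the $j$th equation in \eqref{fPDE} gives $k(k-1)+2tk=0$, which is false.

For bounded $x$, formula \eqref{real} gives
\begin{equation}\label{crude}
|\Delta^{-t/2}F_\beta|\le C\prod_r\int_{x_{a_r}}^{x_{b_r}}\prod_i|u-x_i|^{-t}\,\ud u .
\end{equation}
Since $2t<1$, this shows that $F_\beta$ is small at $j$ whenever $\{j,j+1\}\in\beta$.

Both claims are clear for $N=1$, and we proceed by induction. For $N\ge2$ there is a link $\{j,j+1\}\in\beta$ with $j\le n-2$. If $|\sZ|\le C|F_\beta|$, then $\sZ$ is small at $j$, and $|\J_j\sZ|\le C'|F_{\beta/j}|$ by \eqref{fluxlim}. So $\J_j\sZ$ is a multiple of $\J_jF_\beta$, and $\sZ$ is the same multiple of $F_\beta$. Similarly, $\rot F_\beta$ and $F_{\beta+1}$ are both small at $j+1$. By \eqref{fluxlim} and \eqref{Fflux}, their fluxes there are $\tau\nu\,\rot F_{\beta/j}$ and $\tau\nu\,F_{(\beta/j)+1}$, which agree by the induction hypothesis.
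\end{proof}

It is convenient to send $x_n$ to infinity. Let $F^\infty_\beta(x_1,\ldots,x_{n-1})$ be the integral in \eqref{real} after the point $x_n$, its link and the variable of that link have been deleted. As $x_n\to\infty$, the main contribution to \eqref{real} comes from values of this variable of order $x_n$. Rescaling it by $x_n$ gives
\[
\Delta^{-t/2}F_\beta=x_n^{-\theta_N}\big(B\,F_\beta^\infty+o(1)\big).
\]
By \eqref{COV}, we may therefore compute signs and ratios of linear combinations of the $F_\beta$ from the $F_\beta^\infty$.

\subsection{Three curves}\label{sec:three}

Let $X_1,X_2,X_3,Y_1,Y_2$ be the functions $F_\beta$ for the patterns
\[
(16)(25)(34),\quad(14)(23)(56),\quad(12)(36)(45),\quad(12)(34)(56),\quad(16)(23)(45),
\]
in this order. The rotation $\rot$ permutes the $X_i$ cyclically and exchanges $Y_1$ and $Y_2$. All five functions are positive, because the weight in each $F^\infty_\beta$ takes only the values $1$ and $[2]/2=\cos\pi t$.

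Let $x_2-x_1$, $x_4-x_3$ and $x_6-x_5$ tend to zero, with three distinct limit points. By \eqref{real}, $\Delta^{-t/2}Y_2$ stays bounded away from zero. By \eqref{crude}, the other four functions tend to zero after the same normalization. We express this by saying that $Y_2$ \emph{dominates} along some sequence of configurations. By rotation, so does $Y_1$.

Next let $x_6=\infty$, fix $0<x_4<x_5$ and $0<y_1<y_2<y_3$, and put $x_i=\varepsilon y_i$ for $i\le3$. Let $I_1,I_2,I_3$ be the integrals of $\prod_i|u-y_i|^{-t}$ over $(y_1,y_2)$, $(y_2,y_3)$, $(y_3,\infty)$. Let $I_1',I_2'$ be the integrals of $|v(v-x_4)(v-x_5)|^{-t}$ over $(0,x_4)$, $(x_4,x_5)$. As $\varepsilon\downarrow0$, the limits of $(x_4x_5)^t\varepsilon^{3t-1}F^\infty_\beta$ are
\begin{equation}\label{limits}
\begin{gathered}
Y_1\to I_1I_1',\qquad X_3\to I_1I_2',\qquad X_2\to I_2I_1',\qquad Y_2\to I_2I_2',\\
X_1\to I_2I_1'+I_3\big([2]I_1'+I_2'\big).
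\end{gathered}
\end{equation}
To see this, order the two integration variables as $u<v$ and rescale $u$ by $\varepsilon$. Suppose that the stated limit is finite. The bound $(v-u)^{2t}\le v^{2t}$ shows that the region $v<\eta$ contributes $O(\eta^{1-t})$, uniformly in $\varepsilon<\eta$. In the region $v>\eta$, the measure $\varepsilon^{3t-1}\prod_i|u-\varepsilon y_i|^{-t}\,\ud u$ concentrates at $u=0$, which gives \eqref{limits}. The only infinite limit is that of $X_1$ for $t\le1/3$, and it follows from Fatou's lemma.

Suppose that $t\le1/3$. Then $X_1$ dominates by \eqref{limits}, and by rotation each of the five functions dominates along some sequence. So they are linearly independent, and a combination of them is non-negative only if all its coefficients are. This proves Theorem~\ref{thm:convex}(a) for $N=3$.

Suppose that $1/3<t<1/2$, so that $[3]<0<[2]$. For $\{i,k,l\}=\{1,2,3\}$, put
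\[
W_i=[3]X_i+X_k+X_l+[2](Y_1+Y_2).
\]
These three functions are rotations of each other. By \eqref{Fflux}, for $j=1,2,4,5$ the two coefficients of $\tau^{-1}\J_jW_1$ are $\nu+[2]$ and $[3]+1+[2]\nu$, and both vanish. Hence $\sL_\alpha W_1=0$ for every $\alpha$ other than $(16)(25)(34)$, and $W_1$ is a multiple of the pure partition function of that pattern. The multiple is positive, because $W_1>0$ where $Y_1$ dominates. So all $W_i$ lie in $\sC_3$.

Apply Cauchy's theorem to $\prod_i(y_i-u)^{-t}$ in the upper half-plane and take imaginary parts. This gives $I_1+[2]I_2+[3]I_3=0$. Together with $[2]^2=[3]+1$, it shows that $W_1\to0$ in the limit \eqref{limits}. The ratios $I_1/I_2$ and $I_1'/I_2'$ vary independently, and since $2t<1$ each takes arbitrarily small and arbitrarily large values. Consequently $(W_1,X_2,X_3,Y_1,Y_2)$ is a basis of $\sS_3$, and the last four coordinates of every element of $\sC_3$ in this basis are non-negative. In particular $W_1$ is extremal, and so are $W_2$ and $W_3$.

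Now expand $\sZ\in\sC_3$ in the basis $(X_1,X_2,X_3,Y_1,Y_2)$. The coefficients of $Y_1$ and $Y_2$ are non-negative, by domination. If the coefficient of some $X_i$ is negative, then $\sZ$ is a non-negative combination of $W_i,X_k,X_l,Y_1,Y_2$, because $[3]<0$. So the eight pairwise non-proportional functions $X_i$, $Y_k$, $W_i$ generate $\sC_3$. The five $F_\beta$ are extremal by Lemma~\ref{lem:rigid}. This proves Theorem~\ref{thm:convex}(b).

\subsection{Four or more curves}

Let $N\ge4$ and $\gamma=\{\{1,n\},\{2,3\},\{4,5\},\ldots,\{n-2,n-1\}\}$. Let $\beta$ be obtained from $\gamma$ by replacing the links $\{1,n\},\{4,5\}$ with $\{1,4\},\{5,n\}$. The functions $F_\gamma$ and $F_\beta$ are positive, since the weights in $F^\infty_\gamma$ and $F^\infty_\beta$ are at least $\cos\pi t$. Put
\[
R=\frac{F_\beta}{F_\gamma},\qquad\chi=\frac{(x_4-x_1)(x_n-x_5)}{(x_5-x_4)(x_n-x_1)},\qquad\Lambda(\chi)=\int_0^\chi(1+s)^{-4t}\,\ud s .
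\]

\begin{lem}\label{lem:R}
We have $\inf R=0$, and $R\ge c\,\Lambda(\chi)$ for a constant $c>0$ depending only on $t$.
\end{lem}

\begin{proof}
Normalize $x_4=0$, $x_5=1$ and $x_n=\infty$, so that $x_1=-\chi$. Fix the integration variables $u_r\in(x_{2r},x_{2r+1})$ for $r\in\{1,3,4,\ldots,N-1\}$. The integrands of $F_\gamma^\infty$ and $F_\beta^\infty$ depend on the remaining variable through
\[
\Phi(v)=|(v+\chi)\,v\,(v-1)|^{-t}\prod_{r\ne2}\phi_r(v),\qquad\phi_r(v)=\Big(\frac{(v-u_r)^2}{|v-x_{2r}|\,|v-x_{2r+1}|}\Big)^t .
\]
For $\gamma$, this is integrated over $(0,1)$. For $\beta$, it is integrated over $(-\chi,0)$ with a weight between $\cos\pi t$ and $1$. It suffices to compare these two integrals uniformly in the $u_r$.

Take $(x_1,x_2,x_3)=(-3\varepsilon,-2\varepsilon,-\varepsilon)$ and keep the other points fixed. Then $\int_{-\chi}^0\Phi=O(\varepsilon^{1-2t})$, while $\int_0^1\Phi$ is bounded away from zero. So $\inf R=0$.

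For the lower bound, let $v\in(0,1)$ and $s\in(0,\chi)$. The function $g(y)=\frac{y-v}{y+s}$ is positive, increasing and less than $1$ on $[1,\infty)$. Therefore
\[
\prod_{r\ge3}\frac{\phi_r(v)}{\phi_r(-s)}\le\prod_{r\ge3}\Big(\frac{g(x_{2r+1})}{g(x_{2r})}\Big)^t\le g(1)^{-t}=\Big(\frac{1+s}{1-v}\Big)^t .
\]
The function $k(y)=\frac{y+v}{y+s}$ is monotone on $[0,\infty)$, with values between $v/s$ and $1$. The number $w=|u_1|$ lies between $|x_3|$ and $|x_2|$, and $\max(s/v,v/s)\le(1+s)^2/(sv)$. Therefore
\[
\frac{\phi_1(v)}{\phi_1(-s)}\le\Big|\frac{s+w}{s-w}\Big|^{2t}\Big(\frac{k(w)^2}{k(|x_2|)\,k(|x_3|)}\Big)^t\le\Big|\frac{s+w}{s-w}\Big|^{2t}\Big(\frac{(1+s)^2}{sv}\Big)^t .
\]
Combining these bounds with $\chi-s\le\chi+v$, we obtain
\[
\Phi(v)\le\big(v(1-v)\big)^{-2t}\,(1+s)^{4t}\,\Big|\frac{s+w}{s-w}\Big|^{2t}\,\Phi(-s).
\]
Since $2t<1$, we can integrate over $v$. Solving for $\Phi(-s)$ and integrating over $s$ then gives
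\[
\int_{-\chi}^0\Phi\ \ge\ c'\int_0^\chi\Big|\frac{s-w}{s+w}\Big|^{2t}(1+s)^{-4t}\,\ud s\ \int_0^1\Phi .
\]
Outside $(w/2,2w)$ we have $|\frac{s-w}{s+w}|^{2t}\ge\frac13$, and the complement of $(w/2,2w)$ fills at least a quarter of every interval $(0,s_0)$. Since $(1+s)^{-4t}$ is decreasing, the integral over $s$ is at least $\Lambda(\chi)/12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

By Proposition~\ref{prop:interior}, $\sP^{(N)}$ is an interior point of $\sC_N$ in the space of real solutions. This gives the dimension. The statement about the $\sP_\alpha$ is Proposition~\ref{prop:generate}, and for $\kappa\le8$ they are linearly independent. For $N=2$ and $\kappa>8$, the set $\sK_2$ is a segment. The two $F_\beta$ are positive by \eqref{real}, non-proportional by \eqref{Fflux}, and extremal by Lemma~\ref{lem:rigid}. The case $N=3$ was treated in Section~\ref{sec:three}.

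It remains to prove (c). Let $R'=F_{\beta+2}/F_\gamma$. Since $\gamma+2=\gamma$, Lemmas~\ref{lem:rigid} and~\ref{lem:R} give $\inf R'=0$ and
\[
R'\ge c\,\Lambda(\chi'),\qquad\text{where }\ \chi'=\frac{(x_6-x_3)(x_7-x_2)}{(x_7-x_6)(x_3-x_2)} .
\]
With $x_n=\infty$, we have $\chi\ge\frac{x_3-x_2}{x_6-x_3}$ and $\chi'\ge\frac{x_6-x_3}{x_3-x_2}$. So $\chi\chi'\ge1$, and hence
\[
F_\beta+F_{\beta+2}\ \ge\ c\,\Lambda(1)\,F_\gamma .
\]
Suppose that $\sK_N$ is a simplex. By Lemma~\ref{lem:rigid}, $F_\gamma$ gives one of its vertices. By the last inequality, the coordinate corresponding to this vertex is positive for at least one of $F_\beta$ and $F_{\beta+2}$. Then $\inf R>0$ or $\inf R'>0$, a contradiction.

Finally let $t\le1/4$, so that $\Lambda$ is unbounded, and suppose that $\sC_N$ has finitely many extremal rays. Then the set $\{(a,b)\in\bR^2:aR+bR'\ge1\text{ on }\ch_n\}$ is a polyhedron, and its projection to the $b$-axis is closed. This projection contains every $b>0$. Indeed, if $\chi$ is below a threshold depending on $b$, then $\chi'$ is so large that $bR'\ge1$. If $\chi$ is above the threshold, then $R$ is bounded away from zero, and $aR\ge1$ for large $a$. So the projection contains $b=0$, which contradicts $\inf R=0$. \qed

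\end{document}
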